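\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\prb}[1]{\textnormal{\scshape #1}}
\newcommand{\kTJ}{k\text{-}\mathsf{TJ}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\title{A Short Hardness Proof for Independent Set Reconfiguration\\
Under $k$-Token Jumping on Planar Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \prb{Independent Set Reconfiguration} under $k$-Token Jumping, one asks whether an independent set $I$ can be turned into an independent set $J$ by exchanging at most $k$ vertices per step.
Hirahara, Ohsaka, Suga, Suzuki, Tamura, and Zhou (ISAAC 2025) proved that, for $k=|I|-\mu$ and every fixed $\mu\geq 1$, this is $\NP$-hard on graphs of maximum degree~$3$ and on planar graphs of maximum degree~$4$.

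We obtain both results from one short reduction.
It starts from planar monotone \prb{3-SAT}, replaces each clause with five Boolean equations, and never creates an edge crossing.
The resulting graphs are planar and have maximum degree~$3$ at the same time, which also answers an open question of Hirahara et al.
\end{abstract}

\section{Introduction}\label{sec:intro}
A reconfiguration problem concerns two solutions of a combinatorial problem and a rule for modifying solutions.
The task is to decide whether the rule leads from the first solution to the second through feasible solutions only~\cite{Ito11,Nishimura18}.
For independent sets, viewed as placements of tokens on a graph, the classical rules move one token per step~\cite{HD05,KMM12}.
More recent work lets many tokens move together~\cite{BJM18,HOSSTZ25,SSTZ25}.
This paper deals with the extreme case, in which a step may move all but a constant number of the tokens.

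\subsection{Our problem}
Two vertex sets $A$ and $B$ of equal size are \emph{adjacent} under \emph{$k$-Token Jumping} ($\kTJ$) if $|A\setminus B|\leq k$.
A \emph{reconfiguration sequence} is a sequence of independent sets in which each set is adjacent to the next.

\begin{description}[leftmargin=1em,itemsep=0pt]
  \item[Problem] \prb{Independent Set Reconfiguration} (\prb{ISR}) under $\kTJ$
  \item[Input] A graph $G$ and independent sets $I,J$ of $G$ with $|I|=|J|$.
  \item[Output] Is there a reconfiguration sequence from $I$ to $J$?
\end{description}
We take $k=|I|-\mu$, where $\mu$ is called the \emph{guaranteed value}.
Thus two sets of size $|I|$ are adjacent exactly when they have at least $\mu$ vertices in common.

\paragraph{Related work.}
For $\mu=0$ the answer is always yes.
Suga, Suzuki, Tamura, and Zhou~\cite{SSTZ25} showed that the problem is $\NP$-complete for every fixed $\mu\geq1$, using dense graphs.
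Hirahara et al.\ extended the hardness to graphs of maximum degree~$3$~\cite[Theorem~2]{HOSSTZ25} and to planar graphs of maximum degree~$4$~\cite[Theorem~3]{HOSSTZ25}, and they left planar graphs of maximum degree~$3$ open.
We know of no other proof of these two theorems.

Their argument passes through the question of whether a formula that is satisfied by both constant assignments has a third satisfying assignment.
It has four steps.
First, a $3$-CNF formula with $n$ variables and $m$ clauses is expanded into $mn^2$ clauses of size five.
Second, these clauses are shortened to size three.
Third, the formula is translated into a graph.
Fourth, the graph is laid out on a grid so that only suitable edges cross, and each crossing is replaced with a gadget of maximum degree~$4$.

Without the planarity requirement, the existence of non-constant satisfying assignments was studied earlier by Creignou and H\'ebrard~\cite{CH97}, who proved a dichotomy theorem for it.

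\subsection{Our Contribution}
We give a short proof of the following theorem, which contains both hardness theorems of Hirahara et al.\ and settles their open case.

\begin{theorem}\label{thm:main}
For every fixed integer $\mu\geq1$, \prb{ISR} under $\kTJ$ with $k=|I|-\mu\geq1$ is $\NP$-hard on planar graphs of maximum degree~$3$.
\end{theorem}

Since the problem lies in $\NP$ for fixed $\mu$~\cite{SSTZ25}, it is $\NP$-complete on this class.

Of the four steps above, we keep only the third.
The other three are replaced with one local substitution of linear size, applied to a standard planar version of \prb{3-SAT}.

Let us describe the difficulty and how the substitution meets it.
We must make both constant assignments satisfying without introducing any other unwanted solution.
A familiar device for this, used in hardness proofs for surjective constraint satisfaction (see, e.g., \cite{CH97,FUZ18}), is to let two variables $a$ and $b$ play the roles of \emph{true} and \emph{false} and to force every other variable to lie between them.
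However, $a$ and $b$ then have to reach the whole formula, which destroys planarity.
We instead place a copy of $a$ or $b$ in each region of a plane drawing.
Five equations per clause then do three jobs together: they equate the copies around the clause, they bound its variables, and they express the clause itself.

These equations and their use on the regions are the new part of the proof.
The translation from formulas to graphs, including the isolated vertices that handle $\mu\geq2$, is due to Hirahara et al.~\cite{HOSSTZ25}; we prove its correctness here for completeness.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes terminology and states the source problem.
Section~\ref{sec:hardness} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}
As usual, a class of graphs of maximum degree $d$ consists of graphs whose degrees are at most~$d$.
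Truth values are written $0$ and $1$ and are ordered by $0<1$.
The \emph{incidence graph} of a CNF formula joins each clause to the variables occurring in it, and the formula is \emph{planar} if this graph is planar.
A clause is \emph{positive} if none of its literals is negated, and \emph{negative} if all of them are.

The only external result used in our proof is the $\NP$-completeness of planar monotone \prb{3-SAT}.

\begin{theorem}[de Berg and Khosravi~\cite{BK12}]\label{thm:source}
It is $\NP$-complete to decide whether a CNF formula $\phi$ is satisfiable, even if each clause has at most three literals and is positive or negative, and $\phi$ comes with a crossing-free drawing of its incidence graph in which
\begin{itemize}[nosep]
  \item the variables lie on a horizontal line, the \emph{axis};
  \item the positive clauses and their edges lie above the axis; and
  \item the negative clauses and their edges lie below the axis.
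\end{itemize}
\end{theorem}
In~\cite{BK12} the variables and clauses are drawn as rectangles; we shrink them to points.

\section{NP-hardness for a Fixed Guaranteed Value}\label{sec:hardness}
Following~\cite{HOSSTZ25}, we call a CNF formula \emph{sandwiched} if every clause contains a positive and a negative literal, so that the all-$0$ and all-$1$ assignments satisfy it.
Every other assignment is called \emph{mixed}.

\begin{lemma}\label{lem:sat}
Given a planar sandwiched formula $\psi$ with two or three distinct variables per clause, it is $\NP$-hard to decide whether $\psi$ has a mixed satisfying assignment.
\end{lemma}

We first derive Theorem~\ref{thm:main} from the lemma, and then prove the lemma in Section~\ref{subsec:lemma}.

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Let $\psi$ be as in Lemma~\ref{lem:sat}, and fix a plane embedding of its incidence graph.
For each variable $x$, number its occurrences $1,\ldots,d_x$ in their cyclic order around $x$.
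The graph $G$ consists of the following gadgets:
\begin{itemize}[nosep]
  \item for each variable $x$, a cycle $t_x^0,f_x^0,t_x^1,f_x^1,\ldots,t_x^{d_x},f_x^{d_x}$;
  \item for each clause, a clique with one vertex per literal;
  \item $\mu-1$ isolated vertices.
\end{itemize}
Join the clique vertex of the $i$-th occurrence of $x$ to $f_x^i$ if that literal is positive, and to $t_x^i$ if it is negative.
Every vertex has degree at most~$3$.
Moreover, $G$ is planar: it arises from the embedding by expanding each vertex into a small cycle or a single edge, keeping the cyclic order of the edges that leave it.

Let $N$ be the sum of the independence numbers of the gadgets.
An independent set of size $N$ is maximum in every gadget.
Hence it contains all isolated vertices, one literal of each clause, and, for each variable $x$, either all vertices $t_x^i$ or all vertices $f_x^i$.
We say that it \emph{encodes} the assignment with $x=1$ in the first case and $x=0$ in the second.
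The edges between cliques and cycles say exactly that the chosen literals are true.
So the assignments encoded by independent sets of size $N$ are precisely the satisfying assignments of $\psi$.
Let $I$ encode the all-$0$ assignment, let $J$ encode the all-$1$ assignment, and put $k=N-\mu\geq1$.
The construction takes polynomial time.

Suppose that $\psi$ has a mixed satisfying assignment, and let $K$ encode it.
Besides the $\mu-1$ isolated vertices, $K$ shares an $f$-vertex with $I$ and a $t$-vertex with $J$.
Therefore $\langle I,K,J\rangle$ is a reconfiguration sequence.

Suppose that $\psi$ has no mixed satisfying assignment.
Then each independent set of size $N$ encodes all-$0$ or all-$1$.
Apart from the isolated vertices, a set of the first kind contains only $f$-vertices and negative literals, and a set of the second kind contains only $t$-vertices and positive literals.
Sets of different kinds thus share just $\mu-1$ vertices and are not adjacent.
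Hence no reconfiguration sequence leads from $I$ to $J$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sat}}\label{subsec:lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.88,
  var/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.5mm},
  cl/.style={rectangle,fill=black,inner sep=2.5pt}]
% (a)
\begin{scope}[shift={(-5.7,0)}]
  \draw[dotted,thick] (-2.3,-1.3)--(2.3,-1.3);
  \node[var] (ax) at (-1.7,-1.3) {$x$};
  \node[var] (ay) at (0,-1.3) {$y$};
  \node[var] (az) at (1.7,-1.3) {$z$};
  \node[cl] (aC) at (0,0.6) {};
  \node at (0.35,0.9) {$C$};
  \draw[thick] (ax) |- (aC);
  \draw[thick] (az) |- (aC);
  \draw[thick] (ay) -- (aC);
  \node at (-0.85,-0.3) {$u$};
  \node at (0.85,-0.3) {$v$};
  \node at (-0.5,1.5) {$w$};
  \node at (0,-2.4) {(a)};
\end{scope}
% (b)
\begin{scope}
  \coordinate (W) at (0,1.7);
  \coordinate (X) at (-2.4,0.5);
  \coordinate (U) at (-1.9,-1.2);
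  \coordinate (Y) at (0,-1.6);
  \coordinate (V) at (1.9,-1.2);
  \coordinate (Z) at (2.4,0.5);
  \coordinate (P) at (-0.7,0);
  \coordinate (Q) at (0.7,0);
  \draw[dotted] (U)--(Y)--(V);
  \filldraw[fill=blue!15] (X)--(U)--(P)--cycle;
  \filldraw[fill=blue!15] (X)--(P)--(W)--cycle;
  \filldraw[fill=blue!15] (Z)--(V)--(Q)--cycle;
  \filldraw[fill=blue!15] (Z)--(Q)--(W)--cycle;
  \filldraw[fill=red!15] (P)--(Y)--(Q)--cycle;
  \node at (-1.67,-0.23) {$\lor$};
  \node at (-1.03,0.73) {$\lor$};
  \node at (1.67,-0.23) {$\lor$};
  \node at (1.03,0.73) {$\lor$};
  \node at (0,-0.55) {$\land$};
  \node[var] at (W) {$w$};
  \node[var] at (X) {$x$};
  \node[var] at (U) {$u$};
  \node[var] at (Y) {$y$};
  \node[var] at (V) {$v$};
  \node[var] at (Z) {$z$};
  \node[var] at (P) {$p$};
  \node[var] at (Q) {$q$};
  \node at (0,-2.4) {(b)};
\end{scope}
% (c)
\begin{scope}[shift={(5.4,0)}]
  \node[var] (ca) at (0,1.5) {$\alpha$};
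  \node[var] (cb) at (-1.6,-1.3) {$\beta$};
  \node[var] (cc) at (1.6,-1.3) {$\gamma$};
  \node[cl] (c0) at (0,-0.4) {};
  \node[cl] (c1) at (-0.72,0.05) {};
  \node[cl] (c2) at (0.72,0.05) {};
  \draw[thick] (c0)--(ca) (c0)--(cb) (c0)--(cc);
  \draw[thick] (ca)--(c1)--(cb);
  \draw[thick] (ca)--(c2)--(cc);
  \node at (0,-2.4) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) A positive clause $C$ and the regions $u,v,w$ around it.
(b) The five equations that replace $C$, one in each shaded triangle.
(c) The three clauses (squares) of an equation $\alpha=\beta\lor\gamma$ or $\alpha=\beta\land\gamma$, drawn inside its triangle.}
\label{fig:gadget}
\end{figure}

\begin{proof}
Let $\phi$ and its drawing be as in Theorem~\ref{thm:source}.
We may assume that every variable occurs in a positive clause and in a negative clause: a variable that does not can be deleted together with its clauses.
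(If nothing remains, then $\phi$ is satisfiable and we output a fixed yes-instance.)
By repeating literals and drawing parallel edges, we may also assume that every clause has exactly three edges.

\medskip\noindent\textbf{Construction.}
The axis and the edges cut the plane into \emph{upper} and \emph{lower regions}.
Introduce a new variable for each region.
Going around a clause $C$, we meet edges and regions alternately; let their variables be $x,u,y,v,z,w$ in this order, where $x,y,z$ are the variables of $C$ (Figure~\ref{fig:gadget}(a)).
Take two new variables $p,q$ for $C$, and replace $C$ with the equations
\begin{align}
  u&=x\lor p=w, & v&=q\lor z=w, & y&=p\land q &&\text{if $C$ is positive,}\label{eq:pos}\\
  u&=x\land p=w, & v&=q\land z=w, & y&=p\lor q &&\text{if $C$ is negative.}\label{eq:neg}
\end{align}
Each line consists of five equations of the form $\alpha=\beta\lor\gamma$ or $\alpha=\beta\land\gamma$.
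We write these two forms as
\[
 (\overline{\alpha}\lor\beta\lor\gamma)\land(\alpha\lor\overline{\beta})\land(\alpha\lor\overline{\gamma})
 \qquad\text{and}\qquad
 (\alpha\lor\overline{\beta}\lor\overline{\gamma})\land(\overline{\alpha}\lor\beta)\land(\overline{\alpha}\lor\gamma),
\]
respectively.
The resulting formula $\psi$ is sandwiched, has two or three distinct variables per clause, and is computed in polynomial time.

To see that $\psi$ is planar, put each region variable inside its region and join it, within that region, to the clause corners on its boundary.
Each clause $C$ now has six edges, leading to $x,u,y,v,z,w$ in cyclic order.
Replace the point $C$ with a small copy of the hexagon in Figure~\ref{fig:gadget}(b), with one of the six edges ending at each corner.
The five equations occupy the triangles $xup$, $xpw$, $ypq$, $zvq$, and $zqw$, whose interiors are disjoint.
Draw the clauses of each equation inside its triangle as in Figure~\ref{fig:gadget}(c).
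Contracting the six edges at every hexagon gives a plane drawing of the incidence graph of~$\psi$.

\medskip\noindent\textbf{Correctness.}
Suppose that $\phi$ has a satisfying assignment.
Give all upper regions the value $1$ and all lower regions the value $0$.
For a positive clause, set $p=\overline{x}\lor y$ and $q=x\lor y$.
Then $x\lor p=1$, $q\lor z=x\lor y\lor z=1$, and $p\land q=y$, so \eqref{eq:pos} holds.
For a negative clause, set $p=\overline{x}\land y$ and $q=x\land y$.
Then $x\land p=0$, $q\land z=x\land y\land z=0$, and $p\lor q=y$, so \eqref{eq:neg} holds.
This is a mixed satisfying assignment of $\psi$.

Conversely, consider a mixed satisfying assignment of $\psi$.
Since $u=v=w$ at every clause, the regions on the two sides of any edge have equal values.
One can walk between any two upper regions by crossing edges above the axis, so all upper regions have a common value $a$.
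Likewise, all lower regions have a common value $b$.

Now \eqref{eq:pos} gives $x,z\leq a$ and $y\leq p,q\leq a$, while \eqref{eq:neg} gives $x,z\geq b$ and $y\geq p,q\geq b$.
Every variable of $\phi$ occurs in clauses of both kinds, so it lies between $b$ and $a$.
The same is then true of $p$ and $q$, which lie between $y$ and $a$ in a positive clause and between $b$ and $y$ in a negative one.
Thus \emph{all} values lie between $b$ and $a$, and since the assignment is mixed, $a=1$ and $b=0$.

Finally, if $x=z=0$ in a positive clause, then \eqref{eq:pos} forces $p=q=1$ and hence $y=1$.
If $x=z=1$ in a negative clause, then \eqref{eq:neg} forces $p=q=0$ and hence $y=0$.
Therefore $\phi$ is satisfied.
\end{proof}

\paragraph{Remark.}
The drawing in Theorem~\ref{thm:source} is needed only to make $G$ planar.
For hardness on graphs of maximum degree~$3$ alone, one can start from ordinary monotone \prb{3-SAT}~\cite{Gold78} and use a single variable $a$ for $u,v,w$ in all positive clauses and a single variable $b$ in all negative clauses.
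The rest of the proof is unchanged.

\section{Conclusion and Future Work}\label{sec:conclusion}
We showed by one local substitution that \prb{ISR} under $\kTJ$ with $k=|I|-\mu$ is $\NP$-hard on planar graphs of maximum degree~$3$, for every fixed $\mu\geq1$.
This reproves the two $\NP$-hardness theorems of~\cite{HOSSTZ25} and answers the first open question of that paper.
We have not revisited its results on vertex covers, membership in $\NP$, or $\PSPACE$-completeness.
In particular, our argument does not address its second question, namely whether the problem stays in $\NP$ on general graphs when $\mu=O(\log|I|)$.

\begin{thebibliography}{99}

\bibitem{BJM18}
M.~de Berg, B.~M.~P. Jansen, and D.~Mukherjee.
Independent-set reconfiguration thresholds of hereditary graph classes.
\emph{Discrete Applied Mathematics}, 250:165--182, 2018.

\bibitem{BK12}
M.~de Berg and A.~Khosravi.
Optimal binary space partitions for segments in the plane.
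\emph{International Journal of Computational Geometry \& Applications}, 22(3):187--205, 2012.

\bibitem{CH97}
N.~Creignou and J.-J. H\'ebrard.
On generating all solutions of generalized satisfiability problems.
\emph{RAIRO Informatique Th\'eorique et Applications}, 31(6):499--511, 1997.

\bibitem{FUZ18}
P.~Fulla, H.~Uppman, and S.~\v{Z}ivn\'y.
The complexity of Boolean surjective general-valued CSPs.
arXiv:1702.04679.

\bibitem{Gold78}
E.~M. Gold.
Complexity of automaton identification from given data.
\emph{Information and Control}, 37(3):302--320, 1978.

\bibitem{HD05}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
\emph{Theoretical Computer Science}, 343(1--2):72--96, 2005.

\bibitem{HOSSTZ25}
S.~Hirahara, N.~Ohsaka, T.~Suga, A.~Suzuki, Y.~Tamura, and X.~Zhou.
Reachability of independent sets and vertex covers under extended reconfiguration rules.
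In \emph{ISAAC 2025}, LIPIcs 359, Article~39, 2025.
Theorem numbers refer to arXiv:2510.24226.

\bibitem{Ito11}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno.
On the complexity of reconfiguration problems.
\emph{Theoretical Computer Science}, 412(12--14):1054--1065, 2011.

\bibitem{KMM12}
M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}.
Complexity of independent set reconfigurability problems.
\emph{Theoretical Computer Science}, 439:9--15, 2012.

\bibitem{Nishimura18}
N.~Nishimura.
Introduction to reconfiguration.
\emph{Algorithms}, 11(4):52, 2018.

\bibitem{SSTZ25}
T.~Suga, A.~Suzuki, Y.~Tamura, and X.~Zhou.
Changing induced subgraph isomorphisms under extended reconfiguration rules.
arXiv:2501.14450, 2025.

\end{thebibliography}
\end{document}
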